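\documentclass{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title[The least valuation of a group determinant]{On the least valuation\\ of an integer group determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taussky-Todd asked which integers are values of the group determinant of a finite group. One part of this problem is to find the least positive $p$-adic valuation of such a value. We give a closed formula for this number for every finite abelian group when $p=2$, and for every abelian group of $p$-rank at most $p(p+1)/2$ when $p$ is odd. For the other abelian groups we determine it up to an error bounded in terms of $p$ and the rank. The proof rests on a refinement of Warning's theorem for the $p$-adic digits of a character.
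\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite group. For $F$ in $\ZZ[G]$, write $\Theta_G(F)$ for the determinant of multiplication by $F$ on $\ZZ[G]$. The integers that arise in this way are the `integer group determinants' of $G$, and the problem of describing them goes back to Taussky-Todd (see \cite{N}).

Complete answers are known for groups of small order (see, for example, \cite{PS,YY}). In general the answer involves the ideal theory of cyclotomic fields, and it is delicate already for $C_p\times C_p$, as recent work of Panraksa \cite{P} shows.

One feature is common to these answers: a determinant that is divisible by a prime factor $p$ of $|G|$ is divisible by a higher power of $p$. To measure this, we set
\[ \mu_p(G):=\min\{v_p(\Theta_G(F)) : F\in\ZZ[G],\ p\mid\Theta_G(F)\}. \]

\begin{problem}\label{problem}
Determine $\mu_p(G)$ for finite abelian groups $G$.
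\end{problem}

It is enough to consider $p$-groups (Lemma \ref{reduction}). For such a group, $p^{\mu_p(G)}$ is also the least order of a non-zero finite cohomologically trivial $\ZZ_p[G]$-module (Corollary \ref{ct}).

We recall what is known. For cyclic groups one has $\mu_p(C_{p^a})=a+1$, except that $\mu_2(C_{2^a})=a+2$ for $a\ge2$; see Newman \cite{N} and Kaiblinger \cite{K}. For non-cyclic abelian $2$-groups of order at most $16$, the value can be read from the lists of Pinner and Smyth \cite{PS} and of Yamaguchi and Yamaguchi \cite{YY}.

The closest work to ours is that of Mossinghoff and Pinner \cite{MP}, who treat elementary abelian $p$-groups and several further families, including products of two cyclic groups. We claim no novelty in these cases.

To state our result, we fix an abelian $p$-group $G$. For $j\ge1$ we write $r_j$ for the number of cyclic factors of $G$ of order at least $p^j$. Thus $r_1$ is the rank of $G$ and $r_2$ is the rank of $G^p$. We set
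\[ N_j:=r_1+\cdots+r_j,\qquad e_j:=(p-1)p^{j-1},\qquad \rho:=p(p-1)/2. \]
With $k'$ denoting the prime-to-$p$ part of $k$, we also set, for $m\ge 0$,
\[ D(m):=\sum_{1\le k\le m}k',\qquad E(m):=\sum_{1\le k\le m,\ p\nmid k}k,\qquad
c_j(m):=\frac{p^{N_j-D(m)}}{e_j}\max\{0,\,1-p^{E(m)-r_j}\}. \]
Finally, we define
\[ L_p(G):=\begin{cases}
\displaystyle 1+\sum_{j\ge1}\sum_{m=0}^{p-2}c_j(m), &\text{if } r_2<\rho,\\[3ex]
\displaystyle 2+\sum_{j\ge1}\sum_{m=0}^{p^j-1}c_j(m), &\text{if } r_2\ge\rho.
\end{cases} \]

\begin{thm}\label{main}
Let $p$ be a prime and $G$ a finite abelian $p$-group.
\begin{itemize}
\item[(i)] If $p=2$, then $\mu_2(G)=L_2(G)$.
\item[(ii)] If $p$ is odd, and either $r_1\le p(p+1)/2$ or $r_2<p(p-1)/2$, then $\mu_p(G)=L_p(G)$.
\item[(iii)] In all cases one has
\[ 0\le\mu_p(G)-L_p(G)\le p-2+2\sum_{j\ge1}c_j(p^j-1). \]
The right hand side is at most $p-2+2p^{-\rho}L_p(G)$, and is also bounded in terms of $p$ and $r_1$ alone.
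\end{itemize}
\end{thm}

Claim (i) solves Problem \ref{problem} for $p=2$. For the groups $C_{16}$, $C_8\times C_2$, $C_4^2$, $C_4\times C_2^2$ and $C_2^4$ it gives the values $6$, $10$, $15$, $16$ and $16$, in agreement with \cite{YY}. It also gives, for instance,
\[ \mu_2(C_4^3)=58\qquad\text{and}\qquad \mu_2(C_4^n)=57\cdot4^{n-3}\quad(n\ge4). \]

Claims (i) and (ii) together solve the problem at every prime for all abelian groups of rank at most six. We do not obtain the exact value when $p$ is odd and both inequalities in claim (ii) fail. Claim (iii) is nevertheless precise enough to give, for every $p$ and every $d\ge2$, the least possible rate of growth of valuations in a $\ZZ_p^d$-tower (Theorem \ref{tower}).

The proof counts the characters $\chi$ of order $p^j$ for which $\chi(F)$ has normalised valuation greater than $m$. This condition is a system of equations of degrees at most $1,2,\dots,m$ in the $p$-adic digits of $\chi$. Warning's second theorem \cite{W} shows that, if there is a solution, then the solutions have density at least $p^{-(1+2+\cdots+m)}$.

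For $m\ge p$ this estimate is too weak for our purpose. We improve it by using the map $\chi\mapsto\chi^p$, which ties the equation of degree $pk$ to that of degree $k$. If the earlier equations are as restrictive as possible, then the $k$-th equation lowers the bound on the density by a factor of only $p^{k'}$. If they are not, then the resulting excess of solutions outweighs any later saving. This is proved in \S\ref{lower}. Elements that attain the bound are constructed in \S\ref{results}.

\section{Preliminaries}
\subsection{Notation}
We write $G=\langle x_1\rangle\times\cdots\times\langle x_n\rangle$, where $n=r_1$ and the orders $p^{a_i}$ of the $x_i$ are non-increasing. We write $\widehat G$ for the character group and $\varepsilon$ for the augmentation map.

We fix primitive $p^j$-th roots of unity $\zeta_j$ with $\zeta_{j+1}^p=\zeta_j$, and let $w_j$ be the valuation of $\QQ_p(\zeta_j)$ with $w_j(\zeta_j-1)=1$. Then $w_j(p)=e_j$, and $w_j(\zeta_j^{p^s}-1)=p^s$ for $0\le s<j$.

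We set $T(m):=m(m+1)/2$. For $k=\lfloor m/p\rfloor$ one has
\begin{equation}\label{recursion}
T(m)=E(m)+pT(k)\qquad\text{and}\qquad D(m)=E(m)+D(k).
\end{equation}
In particular $D(m)=E(m)=T(m)$ for $m<p$, and $E(p)=E(p-1)=\rho$.

\subsection{Group determinants}
The function $\Theta_G$ extends continuously to $\ZZ_p[G]$, so $\mu_p(G)$ is unchanged if we allow coefficients in $\ZZ_p$. The following standard observation reduces Problem \ref{problem} to $p$-groups.

\begin{lemma}\label{reduction}
If a finite group $\Gamma$ has a normal $p$-complement $H$ and an abelian Sylow $p$-subgroup $G$, then $\mu_p(\Gamma)=\mu_p(G)$.
\end{lemma}

\begin{proof}
Left multiplication by $F\in\ZZ[\Gamma]$ is an endomorphism of the free right $\ZZ[G]$-module $\ZZ[\Gamma]$. If its determinant is $F'\in\ZZ[G]$, then $\Theta_\Gamma(F)=\Theta_G(F')$.

Conversely, $e_H:=|H|^{-1}\sum_{h\in H}h$ is a central idempotent of $\ZZ_p[\Gamma]$, and $\Theta_\Gamma(e_HF+1-e_H)=\Theta_G(F)$ for all $F\in\ZZ_p[G]$.
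\end{proof}

For $F\in\ZZ[G]$ one has $\Theta_G(F)=\prod_{\chi\in\widehat G}\chi(F)$. If $\chi$ has order $p^j$, then $\chi(F)\equiv\varepsilon(F)$ modulo $\zeta_j-1$. Hence $p$ divides $\Theta_G(F)$ if and only if it divides $\varepsilon(F)$.

The generators of a cyclic subgroup of $\widehat G$ form one Galois orbit. We write $n_j(m)$ for the number of cyclic subgroups of order $p^j$ whose generators satisfy $w_j(\chi(F))>m$. Since $\QQ_p(\zeta_j)/\QQ_p$ is totally ramified, one has
\begin{equation}\label{sum}
v_p(\Theta_G(F))=v_p(\varepsilon(F))+\sum_{j\ge1}\sum_{m\ge0}n_j(m).
\end{equation}

\subsection{Polynomials over $\FF_p$}
A polynomial over $\FF_p$ is \emph{reduced} if it has degree less than $p$ in each variable. Every function $\FF_p^M\to\FF_p$ is given by a unique reduced polynomial. For a set $U$ of variables we write $[U]:=\prod_{u\in U}u^{p-1}$. We put $\kappa:=2$ if $p=2$, and $\kappa:=2(p-1)/p$ if $p$ is odd.

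The next result is the `footprint' argument for the first two weights of Reed--Muller codes (cf.\ Geil \cite{G}). Its first assertion contains Warning's second theorem.

\begin{lemma}\label{footprint}
Let $g$ be a non-zero reduced polynomial in $M$ variables of degree at most $(p-1)d$, where $0\le d\le M$. Then $g$ is non-zero at no fewer than $p^{M-d}$ points. If no monomial $[V]$ with $|V|=d$ occurs in $g$, then it is non-zero at no fewer than $\kappa p^{M-d}$ points.
\end{lemma}

\begin{proof}
Let $(\alpha_1,\dots,\alpha_M)$ be the exponent of the lexicographically largest monomial of $g$. Induction on $M$, applied to the leading coefficient with respect to the first variable, shows that $g$ is non-zero at no fewer than $\prod_i(p-\alpha_i)$ points.

If $0<\alpha_i\le\alpha_l<p-1$ with $i\ne l$, then replacing $(\alpha_i,\alpha_l)$ by $(\alpha_i-1,\alpha_l+1)$ preserves the sum of the exponents and lowers this product. We repeat this step until at most one exponent lies strictly between $0$ and $p-1$.

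If fewer than $d$ exponents are now equal to $p-1$, then the product is at least $2p^{M-d}$, and both claims follow. Otherwise exactly $d$ exponents are equal to $p-1$ and the rest vanish, so that the product is $p^{M-d}$. Under the second hypothesis at least one step was then taken. The last step started from the pair $(1,p-2)$, when the product was $2(p-1)p^{M-d-1}=\kappa p^{M-d}$.
\end{proof}

\subsection{The digits of a character}\label{digits}
For $b\in\ZZ_{\ge0}^n$ we write $b_i=\sum_{s\ge0}y_{i,s}p^s$ with $0\le y_{i,s}<p$. We regard the digit $y_{i,s}$ as a variable over $\FF_p$ of \emph{weight} $p^s$. The weight of a polynomial is the largest total weight of its monomials. The degree of a polynomial is at most its weight, and the substitution $y^p\mapsto y$ lowers the weight of a monomial.

An integer-valued polynomial in $b$ of degree at most $k$ is a $\ZZ$-linear combination of products $\prod_i\binom{b_i}{k_i}$ with $\sum_ik_i\le k$. By Lucas' theorem, its residue modulo $p$ is therefore a reduced polynomial in the digits of weight at most $k$. (This use of binomial coefficients is familiar from extensions of the Chevalley--Warning theorem to prime-power moduli; see, for example, Wilson \cite{Wi}.)

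Fix $j\ge1$. A character of order dividing $p^j$ is given by $\chi(x_i)=\zeta_j^{b_i}$ with $0\le b_i<p^j$. The vectors $b$ that occur are those whose non-zero digits all belong to the set
\[ Y_j:=\{y_{i,s}: \max(0,j-a_i)\le s<j\}. \]
This set has $N_j$ elements, and contains all $y_{i,s}$ with $i\le r_j$ and $s<j$. Its elements of weight one are the $y_{i,0}$ with $i\le r_j$. The character has order exactly $p^j$ if and only if one of these is non-zero.

\section{The valuations of character values}\label{lower}
Throughout this section we fix $F\in\ZZ[G]$ with $p\mid\varepsilon(F)$. We represent it by a polynomial $\sum_\gamma z_\gamma x^\gamma$ in $x_1,\dots,x_n$ with integer coefficients, so that $F(\zeta_j^b):=F(\zeta_j^{b_1},\dots,\zeta_j^{b_n})$ is defined for every $b$.

We write $h_{j,m}$ for the reduced polynomial, in the digits $y_{i,s}$ with $s<j$, that takes the value $1$ if $w_j(F(\zeta_j^b))>m$ and the value $0$ otherwise.

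\begin{lemma}\label{weight}
Let $j\ge1$ and $0\le m<p^j$.
\begin{itemize}
\item[(i)] The weight of $h_{j,m}$ is at most $(p-1)T(m)$. Its part $H_m$ of weight exactly $(p-1)T(m)$ does not depend on $j$, and involves only digits of weight at most $m$.
\item[(ii)] If $j\ge2$, then setting every $y_{i,0}$ equal to zero in $h_{j,m}$ gives the polynomial $h_{j-1,\lfloor m/p\rfloor}$ with each $y_{i,s}$ replaced by $y_{i,s+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $\lambda:=\zeta_j-1$ and $e:=e_j$. One has
\[ F(\zeta_j^b)=\sum_{k\ge0}P_k(b)\lambda^k,\qquad\text{where}\quad P_k(b):=\sum_\gamma z_\gamma\binom{\gamma\cdot b}{k}. \]
Here $P_k$ is an integer-valued polynomial of degree at most $k$ that does not depend on $j$, and $P_0=\varepsilon(F)$ is divisible by $p$.

If $m<e$, then $\ZZ[\zeta_j]/(\lambda^{m+1})=\FF_p[\lambda]/(\lambda^{m+1})$. So the valuation of $F(\zeta_j^b)$ exceeds $m$ if and only if $P_k(b)\equiv0\pmod p$ for $1\le k\le m$.

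Now let $e\le m<p^j$, and suppose that $p\mid P_k(b)$ for all $k<e$. The minimal polynomial of $\lambda$ gives $\lambda^e=-p\sum_{s\ge0}u_s\lambda^s$ with integers $u_s$ and $u_0=1$. Hence
\[ -\frac{F(\zeta_j^b)}{p}=\Bigl(\sum_{s\ge0}u_s\lambda^s\Bigr)\sum_{k\ge0}P_{k+e}(b)\lambda^k-\sum_{k<e}\frac{P_k(b)}{p}\lambda^k. \]
We need to decide whether this vanishes modulo $\lambda^{m-e+1}$. Since $m-e<p^{j-1}\le e$, we can again compare coefficients modulo $p$. We also use the congruence $A/p\equiv\binom{A}{p}\pmod p$, which holds for every integer $A$ divisible by $p$.

It follows that, for every $m<p^j$, the valuation of $F(\zeta_j^b)$ exceeds $m$ if and only if $Q_k(b)\equiv0\pmod p$ for $1\le k\le m$, where
\[ Q_k:=P_k\quad(k<e),\qquad Q_k:=\sum_{s=0}^{k-e}u_sP_{k-s}-\binom{P_{k-e}}{p}\quad(e\le k<p^j). \]
For $k<p^j$ one has $p(k-e)<k$. Thus $Q_k-P_k$ is always an integer-valued polynomial of degree less than $k$.

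By \S\ref{digits}, the residue of $Q_k$ has weight at most $k$, and its part of weight $k$ is that of $P_k$. Since $h_{j,m}$ is the reduced form of $\prod_{k=1}^m(1-Q_k^{p-1})$, this proves claim (i).

Claim (ii) follows from the equality $w_j(F(\zeta_j^{pb}))=p\cdot w_{j-1}(F(\zeta_{j-1}^b))$.
\end{proof}

\begin{definition}
An integer $m\ge0$ is \emph{$j$-regular} if $H_m$ contains a monomial $[U]$, where $U$ is a set of $D(m)$ digits $y_{i,s}$ with $i\le r_j$.
\end{definition}

Since $H_0=1$, the integer $0$ is $j$-regular. The following result is our refinement of Warning's theorem.

\begin{prop}\label{key}
Let $j\ge2$ and $0\le m<p^j$. Assume that $E(m)\le r_j$ and that $\lfloor m/p\rfloor$ is $j$-regular. Then $n_j(m)\ge c_j(m)$. If $m$ is not $j$-regular, then
\[ n_j(m)\ge c_j(m)+(\kappa-1)\,p^{N_j-D(m)}/e_j. \]
\end{prop}

\begin{proof}
Set $k:=\lfloor m/p\rfloor$ and choose a set $U$ that shows $k$ to be $j$-regular. Its digits have weight at most $k<p^{j-1}$, so the set $U':=\{y_{i,s+1}:y_{i,s}\in U\}$ is contained in $Y_j$. This set has $D(k)$ elements, none of weight one, and $[U']$ has weight $(p-1)pT(k)$. By Lemma \ref{weight}, the monomial $[U]$ occurs in $h_{j-1,k}$, and so $[U']$ occurs in $h_{j,m}$.

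Let $h$ be obtained from $h_{j,m}$ by setting the digits outside $Y_j$ equal to zero. Let $g$ be the coefficient of $[U']$ in $h$, regarded as a polynomial in the $N_j-D(k)$ digits of $Y_j\setminus U'$. We have just seen that its constant term is non-zero. By \eqref{recursion}, its weight is at most
\[ (p-1)(T(m)-pT(k))=(p-1)E(m). \]

Suppose that a monomial $[V]$ with $|V|=E(m)$ occurs in $g$, or in a polynomial obtained from $g$ by giving values to the digits of weight greater than one. The bound on the weight then forces $V$ to consist of digits of weight one, and forces $[V]$ itself to occur in $g$. So $[U'\cup V]$ occurs in $H_m$, and $m$ is $j$-regular since $D(k)+E(m)=D(m)$.

Set $\sigma:=1$ if $m$ is $j$-regular and $\sigma:=\kappa$ otherwise. By Lemma \ref{footprint} and the last paragraph, the support of $g$ has at least $\sigma p^{N_j-D(m)}$ points.

We partition this support according to the values of the digits of weight greater than one. For the same reason, each non-empty part has at least $\sigma p^{r_j-E(m)}$ points. In each part there is at most one point at which all digits of weight one vanish. The number of points of the support with a non-zero digit of weight one is therefore at least
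\[ \sigma p^{N_j-D(m)}\bigl(1-\sigma^{-1}p^{E(m)-r_j}\bigr)=e_jc_j(m)+(\sigma-1)p^{N_j-D(m)}. \]

At each of these points, $h$ is a non-zero reduced polynomial in the digits of $U'$, and so takes a non-zero value. Each point thus extends to a character $\chi$ of order $p^j$ with $w_j(\chi(F))>m$. Dividing by $e_j$ gives the result.
\end{proof}

We next show that nothing is gained by a failure of regularity. We set
\[ \Delta_j:=\sum_{m=0}^{p^j-1}\bigl(n_j(m)-c_j(m)\bigr). \]

\begin{prop}\label{layer}
One has $\Delta_j\ge0$ for every $j\ge2$. If $r_2\ge\rho$ and $p-1$ is not $2$-regular, then $\Delta_2\ge p^{r_1-\rho}$.
\end{prop}

\begin{proof}
We recall that $c_j(m)=0$ if $E(m)\ge r_j$. If every $m<p^j$ with $E(m)\le r_j$ is $j$-regular, then Proposition \ref{key} shows that each term of $\Delta_j$ is non-negative.

Otherwise, let $m_0\ge1$ be the least such $m$ that is not $j$-regular, and set $A:=p^{N_j-D(m_0)}/e_j$. By Proposition \ref{key}, the terms with $m<pm_0$ are non-negative and the term with $m=m_0$ is at least $(\kappa-1)A$. Hence
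\begin{equation}\label{tail}
\Delta_j\ge(\kappa-1)A-\sum_{pm_0\le m<p^j}c_j(m).
\end{equation}

The function $D$ is strictly increasing, and $D(pm_0)-D(m_0)=E(pm_0)\ge\rho$. The sum in \eqref{tail} is therefore at most $Ap^{1-\rho}/(p-1)$. For $p=2$ this bound is equal to $A=(\kappa-1)A$, so $\Delta_j\ge0$. For odd $p$ it is at most $A/18$, while $\kappa-1\ge1/3$, and so $\Delta_j\ge A/4$.

Under the hypotheses of the second claim, $m_0$ exists for $j=2$ and is at most $p-1$. If $p$ is odd, then $p^{r_2}\ge p^3\ge4e_2$, and so
\[ \Delta_2\ge A/4\ge p^{r_1+r_2-\rho}/(4e_2)\ge p^{r_1-\rho}. \]

If $p=2$, then $m_0=1$ and $A=2^{r_1+r_2-2}$. For $r_2=1$ the sum in \eqref{tail} vanishes, so $\Delta_2\ge A=2^{r_1-1}$. For $r_2\ge2$ one has $c_2(2)=A(1/2-2^{-r_2})$ and $c_2(3)\le A/16$, and so
\[ \Delta_2\ge A(7/16+2^{-r_2})\ge A\cdot2^{1-r_2}=2^{r_1-1}. \qedhere \]
\end{proof}

\begin{thm}\label{lower bound}
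For every prime $p$ and every finite abelian $p$-group $G$, one has $\mu_p(G)\ge L_p(G)$.
\end{thm}

\begin{proof}
We first consider characters of order $p$. Let $m\le p-2$. The polynomial $h_{1,m}$ takes the value $1$ at the origin, since $w_1(\varepsilon(F))\ge p-1$. If $T(m)\le r_1$, then Lemmas \ref{footprint} and \ref{weight} give
\[ n_1(m)\ge(p^{r_1-T(m)}-1)/(p-1)=c_1(m). \]
If $T(m)>r_1$, then $c_1(m)=0$. By \eqref{sum} and Proposition \ref{layer}, this proves the theorem when $r_2<\rho$.

Now assume that $r_2\ge\rho$. It remains to prove that
\begin{equation}\label{extra}
v_p(\varepsilon(F))+n_1(p-1)+\Delta_2\ge2+c_1(p-1).
\end{equation}
Here $c_1(p-1)=(p^{r_1-\rho}-1)/(p-1)$ is an integer less than $p^{r_1-\rho}$. So \eqref{extra} follows from Proposition \ref{layer} if $p-1$ is not $2$-regular.

If $p-1$ is $2$-regular, then $H_{p-1}\ne0$ and hence $h_{1,p-1}\ne0$. The support of this polynomial therefore has at least $p^{r_1-\rho}$ points. If it contains the origin, then $v_p(\varepsilon(F))\ge2$ and $n_1(p-1)\ge c_1(p-1)$. If it does not, then $n_1(p-1)>c_1(p-1)$. In both cases \eqref{extra} holds.
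\end{proof}

\section{Results for abelian groups of prime-power order}\label{results}
\subsection{Sums of norm forms}
For each positive integer $k$ prime to $p$, we define a set of at most $k$ indices by
\[ B_k:=\{i: E(k-1)<i\le\min(E(k),n)\}. \]
These sets partition $\{1,\dots,n\}$. We fix an integral form $f_k$ of degree $k$, in variables indexed by $B_k$, that has no non-trivial zero modulo $p$. One obtains such a form by restricting and lifting the norm form of $\FF_{p^k}/\FF_p$. We take $f_1$ to be the first variable, and $f_k=0$ if $B_k$ is empty. We then set
\[ F_0:=\sum_{p\nmid k}f_k\bigl((x_i-1)_{i\in B_k}\bigr). \]

For $0\le m<p^j$, let $X_j(m)$ be the set of characters of order $p^j$ whose digits satisfy $y_{i,s}=0$ whenever $i\in B_k$ and $kp^s\le m$.

\begin{lemma}\label{model}
Let $j\ge1$ and $0\le m<p^j$.
\begin{itemize}
\item[(i)] One has $|X_j(m)|=e_jc_j(m)$.
\item[(ii)] If $\chi$ has order $p^j$, then
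\[ w_j(\chi(F_0))=\min\{kp^s: y_{i,s}\ne0\text{ for some }i\in B_k\}. \]
In particular, this valuation is not divisible by $p^j$, and it exceeds $m$ if and only if $\chi\in X_j(m)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $E(m)\ge r_j$, then the conditions force all digits of weight one to vanish, so $X_j(m)$ is empty. Otherwise they prescribe $\sum_{kp^s\le m}k=D(m)$ of the $N_j$ digits in $Y_j$, of which $E(m)$ have weight one. The remaining $r_j-E(m)$ digits of weight one must not all vanish. This proves claim (i).

Write $\chi(x_i)=\zeta_j^{b_i}$ and fix $k$. If $b_i=0$ for all $i\in B_k$, then the $k$-th summand of $\chi(F_0)$ is zero. Otherwise, let $s<j$ be least such that $y_{i,s}\ne0$ for some $i\in B_k$, and set $\xi:=\zeta_j^{p^s}$. For $i\in B_k$ one has $\chi(x_i)-1\equiv y_{i,s}(\xi-1)$ modulo $(\xi-1)^2$. The $k$-th summand therefore has valuation exactly $kp^s$. These valuations are distinct for distinct $k$, which proves claim (ii).
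\end{proof}

For $m<p$, the set $X_j(m)$ is defined by the conditions $p\mid b_i$ for all $i\le E(m)$. We shall use this description in \S\ref{small square} and \S\ref{small rank}.

\subsection{Proof of Theorem \ref{main}}
In view of Theorem \ref{lower bound}, we need only construct suitable elements $F$. In each case we compute the valuation of $\Theta_G(F)$ from \eqref{sum}. We write $\chi$ for a character of order $p^j$ with $j\ge1$, and $\chi(x_i)=\zeta_j^{b_i}$.

\subsubsection{The case $r_2<\rho$}\label{small square}
The set $I:=\{i:E(p-2)<i\le r_2\}$ has at most $p-2$ elements. We take
\[ F:=\sum_{k=1}^{p-2}f_k\bigl((x_i-1)_{i\in B_k}\bigr)+\sum_{i\in I}(x_i-1)^{p-1}-p. \]
The last two terms of $\chi(F)$ have valuation at least $p-1$. The proof of Lemma \ref{model} therefore gives $n_j(m)=c_j(m)$ for $m\le p-2$.

Let $\chi\in X_j(p-2)$, and let $l$ be the number of $i\in I$ with $p\nmid b_i$. With $\lambda:=\zeta_j-1$, one has
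\[ \chi(F)\equiv l\lambda^{p-1}-p\pmod{\lambda^p}. \]
If $j\ge2$, then $\lambda^p$ divides $p$, and $1\le l\le p-2$ because $r_j\le r_2$. If $j=1$, then $-p\equiv\lambda^{p-1}\pmod{\lambda^p}$ and $1\le l+1\le p-1$.

In both cases $\chi(F)$ has valuation $p-1$. Since $\varepsilon(F)=-p$, we obtain $v_p(\Theta_G(F))=L_p(G)$.

\subsubsection{The case $r_2\ge\rho$}\label{general}
We take $F:=F_0+p^p$. The integer $w_j(p^p)=pe_j$ is divisible by $p^j$, so Lemma \ref{model}(ii) gives
\[ w_j(\chi(F))=\min\{w_j(\chi(F_0)),\,pe_j\}. \]
Hence $n_j(m)=c_j(m)$ for $m<p^j$, and $n_j(m)=0$ for $m\ge pe_j$.

If $p=2$, then $pe_j=p^j$ and $v_2(\varepsilon(F))=2$. Thus $v_2(\Theta_G(F))=L_2(G)$, which completes the proof of claim (i).

For general $p$, one has $n_j(p^j)\le c_j(p^j-1)$. A character counted by $n_j(m)$ with $m>p^j$ belongs to $X_j(p^j-1)$ and also satisfies $y_{i,0}=0$ for all $i\in B_{p^j+1}$. There is no such character if $E(p^j+1)\ge r_j$. Otherwise these characters form a proportion at most $p^{-p^j-1}$ of $X_j(p^j-1)$. As $pe_j<p^{j+1}$, it follows that
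\[ \sum_{m\ge p^j}n_j(m)\le(1+p^{j-p^j})\,c_j(p^j-1)\le2c_j(p^j-1). \]
Since $v_p(\varepsilon(F))=p$, this proves the upper bound in claim (iii).

Next, the inequality $D(p^j-1)\ge\rho$ gives $c_j(p^j-1)\le p^{-\rho}c_j(0)$, and one has $\sum_jc_j(0)\le L_p(G)$. Finally, $c_j(p^j-1)$ is at most $p^{jr_1}$, and it vanishes unless $E(p^j-1)=p^je_j/2$ is less than $r_1$. This completes the proof of claim (iii).

\subsubsection{The case $p$ odd and $\rho\le r_2\le r_1\le\rho+p$}\label{small rank}
This is the only remaining case of claim (ii). The set $J:=\{i:\rho<i\le n\}$ has at most $p$ elements. We can therefore choose integral forms $g_p$ and $g_{p+1}$ of degrees $p$ and $p+1$, in variables indexed by $J$, with no non-trivial zero modulo $p$. We set $t_i:=x_i-x_i^{-1}$ and take
\[ F:=\sum_{k=1}^{p-1}f_k\bigl((t_i)_{i\in B_k}\bigr)+g_p\bigl((t_i)_{i\in J}\bigr)+g_{p+1}\bigl((t_i)_{i\in J}\bigr)+p^2. \]

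The element $\pi:=\zeta_j-\zeta_j^{-1}$ is a uniformiser. For every integer $\beta$, the element $(\zeta_j^\beta-\zeta_j^{-\beta})/\pi-\beta$ is divisible by $\pi$ and is fixed by $\zeta_j\mapsto\zeta_j^{-1}$. It is therefore divisible by $\pi^2$, so that
\begin{equation}\label{odd}
\zeta_j^\beta-\zeta_j^{-\beta}\equiv\beta\pi\pmod{\pi^3}.
\end{equation}
Moreover, $w_j(\chi(t_i))\ge p$ if $p\mid b_i$. As before, it follows that $n_j(m)=c_j(m)$ for $m\le p-1$.

Let $\chi\in X_j(p-1)$, so that $b_J:=(b_i)_{i\in J}$ is non-zero modulo $p$. If $j=1$, then $\chi(t_i)=0$ for $i\le\rho$. Since $w_1(p^2)>p$, we obtain $w_1(\chi(F))=p$.

If $j\ge2$, then $e_j\ge p+2$. Write $b_1=p\beta$. Raising \eqref{odd} to the power $p$ shows that $\chi(t_1)\equiv\beta\pi^p$ modulo $\pi^{p+2}$. The summands with $2\le k\le p-1$ have valuation at least $2p$. Hence
\[ \chi(F)\equiv\bigl(\beta+g_p(b_J)\bigr)\pi^p+g_{p+1}(b_J)\pi^{p+1}\pmod{\pi^{p+2}}. \]
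The valuation of $\chi(F)$ is thus $p+1$ for exactly one value of the digit $y_{1,1}\equiv\beta$, and is $p$ for the others. This digit is unrestricted on $X_j(p-1)$. So $n_j(p)=c_j(p-1)/p=c_j(p)$, and $n_j(m)=0=c_j(m)$ for $m>p$.

Since $\varepsilon(F)=p^2$, we conclude that $v_p(\Theta_G(F))=L_p(G)$. This completes the proof of Theorem \ref{main}. \qed

\begin{remark}
Suppose that $p$ is odd and $r_1\le\rho$. Then $\chi(F_0)$ has $p$-adic valuation at most one for every $\chi\ne1$. The elements $F_0+p^s$ with $s\ge2$, together with Theorem \ref{main}(ii), show that the valuations of the non-zero integer group determinants of $G$ are exactly $0$ and the integers that are at least $L_p(G)$.
\end{remark}

\section{The results of Cuoco and Monsky}
Fix $d\ge2$ and set $G_a:=(\ZZ/p^a)^d$. An element $f$ of the Iwasawa algebra $\ZZ_p[[\ZZ_p^d]]$ has an image in each $\ZZ_p[G_a]$.

If no character of finite order vanishes on $f$, then Cuoco and Monsky \cite{CM} show that
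\[ v_p(\Theta_{G_a}(f))=(m_0p^a+l_0a+O(1))\,p^{(d-1)a} \]
for non-negative integers $m_0$ and $l_0$. The bounded term was studied further by Monsky \cite{M}. Our results give its least possible limiting value when $m_0=l_0=0$ and $f$ is not a unit.

\begin{thm}\label{tower}
Let $p$ be any prime and $d\ge2$, and set
\[ \alpha:=\frac{p^d}{(p-1)(p^{d-1}-1)}\sum_{m\ge0,\ E(m)<d}p^{-D(m)}\bigl(1-p^{E(m)-d}\bigr). \]
There is a constant $C$, depending only on $p$ and $d$, such that every non-unit $f$ satisfies
\[ v_p(\Theta_{G_a}(f))\ge\alpha p^{(d-1)a}-C\qquad\text{for all }a. \]
There is also a non-unit $f$ for which $v_p(\Theta_{G_a}(f))\le\alpha p^{(d-1)a}+C$ for all $a$.
\end{thm}

\begin{proof}
For the group $G_a$ one has $r_j=d$ and $N_j=jd$ when $j\le a$. For all sufficiently large $j$, every $m$ with $E(m)<d$ is less than $p^j-1$. If $d<\rho$, then every such $m$ is at most $p-2$. Summing the geometric series $\sum_{j\le a}p^{jd}/e_j$ therefore gives $L_p(G_a)=\alpha p^{(d-1)a}+O(1)$. The first claim now follows from Theorem \ref{lower bound}.

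For the second claim we take $f=F_0+p^p$, which does not depend on $a$. The estimates for $n_j(m)$ in \S\ref{general} do not use the assumption $r_2\ge\rho$. They show that $v_p(\Theta_{G_a}(f))=L_p(G_a)+O(1)$.
\end{proof}

We end with two consequences for a fixed finite abelian $p$-group $G$.

\begin{coro}\label{ct}
The least order of a non-zero finite cohomologically trivial $\ZZ_p[G]$-module is $p^{\mu_p(G)}$. It is thus at least $p^{L_p(G)}$, with equality in the cases of Theorem \ref{main}(i) and (ii).
\end{coro}

\begin{proof}
A finite $\ZZ_p[G]$-module is cohomologically trivial if and only if it has projective dimension at most one (cf.\ \cite[Chap.~IX]{S}). As $\ZZ_p[G]$ is local, these modules are the cokernels of the injective endomorphisms of free modules of finite rank. If such an endomorphism has determinant $F\in\ZZ_p[G]$, then its cokernel has order $p^{v_p(\Theta_G(F))}$. Every $F$ with $\Theta_G(F)\ne0$ occurs, already in rank one.
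\end{proof}

\begin{coro}
Let $p$ be odd and let $K$ be an imaginary quadratic field whose class number is divisible by $p$. Let $M/\QQ$ be a Galois extension with group $G$, and assume that no prime that ramifies in $M$ splits in $K$. Then $p^{L_p(G)}$ divides the relative class number of $KM$.
\end{coro}

\begin{proof}
Let $\eta$ be the Dirichlet character of $K$ and $q$ the conductor of $KM$. Writing $\sigma_b\in G$ for the Artin symbol, we set
\[ \theta:=\frac1q\sum_{0<b<q,\ (b,q)=1}b\,\eta(b)\,\sigma_b\in\QQ[G]. \]
Since $K\ne\QQ(\sqrt{-3})$, there is a positive integer $c$ prime to $pq$ with $c\,\eta(c)\not\equiv1\pmod p$. The element $1-c\,\eta(c)\sigma_c$ is a unit of $\ZZ_p[G]$, and its product with $\theta$ belongs to $\ZZ[G]$. Hence $\theta\in\ZZ_p[G]$.

For $\chi\in\widehat G$ one has $\chi(\theta)=B_{1,\eta\chi}\prod_{\ell\mid q}(1-\eta\chi(\ell))$, and the hypothesis on splitting makes each Euler factor a $p$-adic unit. The relative class number is the product of the numbers $-B_{1,\eta\chi}/2$ and a positive integer \cite[Th.~4.17]{Wa}. Its valuation is therefore at least $v_p(\Theta_G(\theta))$.

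Finally, $\varepsilon(\theta)$ is a $p$-adic unit times the class number of $K$, and so is divisible by $p$. The result now follows from Theorem \ref{lower bound}.
\end{proof}

\end{document}
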